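# Decay of the Bunimovich Stadium through a Small Hole — the Leading Correction to the Exponential Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape from a quarter of the Bunimovich stadium through a hole of size $\Delta$ in its short wall is treated analytically. The survival probability is obtained, uniformly in time, with an error $O(\Delta^{1+c})$, $c>0$. It is the sum of an exponential and a term of order $\Delta$, given in closed form by an exponential integral, which develops into the algebraic tail. The decay constant departs from its ergodic value by a term of order $\Delta^2\ln\Delta$. Both effects come from chains of almost bouncing ball orbits.

## I. INTRODUCTION

A chaotic billiard with a small hole is expected to empty exponentially [1]. The Bunimovich stadium [2] does so only approximately. In the simulations of Alt et al. [3] the exponential gives way to an algebraic tail whose fitted weight shrinks with the hole. They called this decay "almost exponential". Their data and their schematic model leave open how fast the weight vanishes and which function joins the two regimes. In this note we answer both questions, with proofs, for the billiard and the hole of [3].

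The exponential limit law is known for holes in the boundary of the stadium [4]. Corrections in powers of the hole size have been derived for strongly chaotic billiards [5], and the stadium was named there as an open case. We find that its leading correction contains a logarithm, with the same coefficient as the algebraic tail.

The result is stated in Sec. II. The mixing properties of the closed stadium that it requires are proved in Sec. III, and the delay caused by the bouncing ball orbits is computed in Sec. IV. The two are combined in Sec. V. Earlier work is compared with ours in Sec. VI.

## II. THE DECAY FUNCTION FOR A SMALL HOLE

The quarter stadium consists of a rectangle of sides $\gamma$ and $1$ and a quarter of the unit disk. Its area is $A_c=\gamma+\pi/4$. We assume $\gamma>1/2$, which includes the values $1$ and $1.8$ used in [3]. The hole $H$ is any interval of length $\Delta$ in the short straight side, called the wall below. The particles have unit speed and start with uniformly distributed positions and directions.

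Let $S(t)$ be the fraction remaining at time $t$, and let $P=-dS/dt$. Define

$$\lambda_0=\frac{\Delta}{\pi A_c},\tag{1}$$

$$\kappa=\frac{2\gamma^2}{\pi A_c}\,\frac{4+3\ln3}{4-3\ln3},\tag{2}$$

$$\Phi(x)=x\,e^{-x}\,\mathrm{Ei}(x)-1+e^{-x}.\tag{3}$$

The function $\Phi$ is bounded. It behaves as $x\ln x$ for small $x$ and as $1/x$ for large $x$.

**Theorem.** *There is a $c>0$ such that, as $\Delta\to0$,*

$$S(t)=e^{-\lambda t}+\kappa\lambda_0\,\Phi(\lambda_0t)+O(\lambda_0^{1+c})\tag{4}$$

*uniformly in $t\ge0$ and in the position of the hole. Here*

$$\lambda=\lambda_0-\lambda_0^2\left[\kappa\ln(1/\lambda_0)+B\right],\tag{5}$$

*where $B$ depends on the hole but is bounded by a constant that depends only on $\gamma$.*

Three consequences make the term "almost exponential" quantitative. First, the distance from the ergodic prediction is

$$\sup_t|S(t)-e^{-\lambda_0t}|=\frac{\kappa}{e}\,\lambda_0\ln(1/\lambda_0)+O(\lambda_0).\tag{6}$$

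Second, fitting the decay constant removes the logarithm and no more. A relative change of order $\lambda_0$ in the rate adds a multiple of $\lambda_0xe^{-x}$, $x=\lambda_0t$, and a larger change makes the fit worse. Hence

$$\inf_{\lambda'}\sup_t|S(t)-e^{-\lambda't}|=\kappa\Phi_*\lambda_0+O(\lambda_0^{1+c}),\qquad \Phi_*=\min_a\sup_x|\Phi(x)-axe^{-x}|>0.\tag{7}$$

The non-exponential part of the decay is thus asymptotically linear in $\Delta$.

Third, we show at the end of Sec. V that

$$P(t)=(1+o(1))\left(\lambda_0e^{-\lambda_0t}+\kappa t^{-2}\right)\tag{8}$$

uniformly for $1\le\lambda_0t\le\lambda_0^{-c/5}$. The two terms cross at $\lambda_0t=\ln(1/\kappa\lambda_0)+2\ln\ln(1/\lambda_0)+o(1)$. By Eq. (4), the fraction of particles left at that time is asymptotically $\kappa\lambda_0/\ln(1/\lambda_0)$.

## III. MIXING IN THE CLOSED STADIUM

From here on, $c>0$ and $0<q<1$ may change from line to line. They depend only on $\gamma$, as do the constants implied by $\lesssim$, $\asymp$ and $O$.

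### A. The return map

Reflection in the long axis gives a half stadium with the hole $H\cup(-H)$ and the same $S(t)$. An *excursion* is the motion from the wall to the semicircular cap and back to the wall.

We label an excursion by the line $z=(\alpha,p)$ along which it enters the cap. Here $\alpha$ is the angle with the long axis, $\theta=\cos\alpha$, and $p=y\theta$, where $y\in[-1,1]$ is the height at which the line crosses the diameter. The phase space is $X=\{|\alpha|<\pi/2,\ |p|\le\theta\}$. Averages with the invariant probability measure $d\alpha\,dp/4$ are written $\langle\cdot\rangle$.

A reflection in the cap conserves $p$ and turns the direction by $2\arccos|p|$. For $m$ reflections, put $\alpha^*=\mathrm{sgn}(p)(2m\arccos|p|-\pi)-\alpha$. Unfolding the straight sides gives

$$I(z)=(\alpha^*,p),\qquad F(z)=(-1)^k\left(\alpha^*,\ 2\gamma\sin\alpha^*-2k\cos\alpha^*-p\right),\tag{9}$$

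where $m$ and $k$ are the integers for which $Iz$ and $Fz$ lie in $X$. The map $F$ leads to the next excursion. The map $I$ is time reversal combined with $y\to-y$, so $IFI=F^{-1}$. A subscript $n$ on a function on $X$ denotes composition with $F^n$.

Up to a common sign,

$$d\alpha_1=d\alpha+a\,dp,\qquad dp_1=dp+b\,d\alpha_1,\tag{10}$$

where

$$a=\frac{2m}{\sqrt{1-p^2}}\asymp m^2,\qquad b=\ell\circ I+\ell\circ F,\qquad \ell=\frac{\gamma}{\theta}-y\sin\alpha\ge\frac{\gamma-1/2}{\theta}.\tag{11}$$

The length $\ell$ is the distance along the line from the wall to the point nearest the centre of the cap. One has $|da/dp|\lesssim a^2$. Since $b=2\gamma\cos\alpha^*+2k\sin\alpha^*$, also $|db/d\alpha^*|\le2$.

For small $\theta$ one has $m\le2$, and expansion of Eq. (9) gives

$$\theta_1=\theta\,U(y\,\mathrm{sgn}\,\alpha)+O(\theta^3),\qquad U(y)=\max(1-2y,\,4y-1).\tag{12}$$

If $y$ is uniform on $[-1,1]$, then $U$ is uniform on $[1/3,3]$. Equation (12) and time reversal show that $\theta_1\asymp\theta$ everywhere.

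The duration of an excursion is

$$R=\frac\gamma\theta+\frac\gamma{\theta_1}+\left[2m\sqrt{1-p^2}-y\sin\alpha-(y\sin\alpha)\circ I\right].\tag{13}$$

The bracket is the time spent in the cap and is bounded. Thus $2\gamma\le R\lesssim1/\theta$, and the set $R>t$ has measure $O(t^{-2})$. Moreover $R\circ I=R$, and $\bar R=\langle R\rangle=\pi A_c$.

Let $h=1$ if the excursion ends in the hole and $h=0$ otherwise. Then $h\circ I=h_{-1}$ and $\langle h\rangle=\Delta=\lambda_0\bar R$.

The map between successive entries into the caps of the full stadium is ergodic [2] and has a Young tower with exponential tails [6–8]. Our $F$ is its quotient by a reflection. Provided that all powers of $F$ are ergodic, it follows [9,10] that

$$|\langle\chi\,\chi'_n\rangle-\langle\chi\rangle\langle\chi'\rangle|\lesssim q^n\|\chi\|_{\rm Lip}\|\chi'\|_{\rm Lip}.\tag{14}$$

The proviso follows from Hopf's argument. Let $\chi\circ F=\omega\chi$ with $\omega$ a root of unity and $|\chi|=1$. Then $\chi$ is essentially constant on almost all local stable and unstable manifolds. These pass through almost every point of a curve in the opposite cone and form absolutely continuous families [11].

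Take a typical unstable manifold $V$ crossing the stable manifold of the hyperbolic fixed point $(0,0)$. For large $n$, both $F^nV$ and $F^{n+1}V$ contain arcs close to the local unstable manifold of that point. A set of stable manifolds of positive measure joins these arcs. Hence $\omega^n=\omega^{n+1}$, and $\omega=1$.

### B. Growth of unstable curves

An *unstable curve* $W$ is a graph $\alpha(p)$ in $X$ whose slope obeys $0\le\sigma\le1/\ell$ and $|d\sigma/dp|\le C_1$. Its length $|W|$ is measured in $p$.

Since $\sigma\lesssim\theta$, we have $|W|\lesssim\theta$, and $\theta$ is constant on $W$ up to a factor $1+O(|W|)$. Its maximum is called $\theta_W$. Also $dy/dp=(1+\sigma y\sin\alpha)/\theta\asymp1/\theta$.

By Eq. (10), $F$ stretches $W$ by $\Lambda=1+b(\sigma+a)\ge4\gamma-1>1$. The new slope is $\sigma_1=(\sigma+a)/\Lambda\le1/b$. Differentiation gives

$$|d\sigma_1/dp_1|\le O(1)+\Lambda^{-3}|d\sigma/dp|,\qquad |d\ln\Lambda/dp_1|\lesssim1.$$

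We fix $C_1$ large. Then $F^nW$ consists of unstable curves $V$, called its *pieces*. The measure $dp$ on $W$ is carried to densities $\rho_V$ whose logarithms are uniformly Lipschitz.

Along $W$, the number $m$ is monotonic on either side of $p=0$. For fixed $m$ the lines leaving the cap diverge. The unfolded heights at which they reach the wall and the next diameter are therefore monotonic, and so is $k$.

We claim that

$$Z_n(W):=\sum_V\theta_V^{-1/2}\sup\rho_V\lesssim q^n\theta_W^{-1/2}+|W|.\tag{15}$$

This is a weighted form of the expansion estimate of [7]. The proof uses the slope only through $0\le\sigma\lesssim\theta$.

For small $\theta_W$ we have $\Lambda\simeq4\gamma m/\theta_1$ and $|k|=\gamma/\theta_1+O(1)$. By Eq. (12), $|k|$ lies between $\gamma/(3\theta_W)$ and $3\gamma/\theta_W$, up to $O(1)$. Hence

$$Z_1(W)\le(1+o(1))\sum_{m=1}^2\frac1{4\gamma m}\sum_k\Big(\frac{\gamma}{|k|}\Big)^{1/2}\le\Big(\frac{\sqrt3}2+o(1)\Big)\theta_W^{-1/2}.\tag{16}$$

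If $\theta_W$ is not small, then $k$ is bounded and $Z_1\lesssim\sum m^{-2}\lesssim1$.

Now fix a large $n_0$. If $\theta_W$ is small enough, Eq. (16) can be iterated $n_0$ times. Otherwise $k$ stays bounded during these steps, and the pieces with $m>m_0$ at some step contribute at most $C(n_0)/m_0$ to $Z_{n_0}$.

For sufficiently short $W$ there are only $O(n_0)$ other pieces. This is the linear complexity bound [7]: the flow is continuous, so each passage of an orbit through an end point of the semicircle adds only one singularity curve through its initial point. Each of these pieces contributes $O((4\gamma-1)^{-n_0})$, because the last stretching factor absorbs $\theta_V^{-1/2}$.

Choosing $n_0$ and then $m_0$ large, we obtain $Z_{n_0}(W)\le\frac12\theta_W^{-1/2}$ for all sufficiently short $W$. Longer curves can be subdivided and obey $Z_{n_0}(W)\lesssim|W|$. Therefore $Z_{n+n_0}\le\frac12Z_n+O(|W|)$, which proves Eq. (15).

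### C. Orbits joining two curves

Equation (14) does not resolve a hole of size $\Delta$ before a time of order $\ln(1/\Delta)$. That loss would be as large as the logarithm in Eq. (5). We remove it by proving mixing between single curves.

Let $W,W'$ be unstable curves with tangent vectors $e,e'$, normalized by $dp=1$. Summing over the regular orbits that lead from $W$ to $IW'$ in $n$ steps, put

$$K_n(W,W')=\sum\frac4{|DF^ne\wedge DI\,e'|}=\sum\frac{4\rho_V}{\sigma_V+a+\sigma_{W'}}.\tag{17}$$

By area preservation, $K_n$ is symmetric, and any number of the $n$ steps may be applied to $W'$ instead of $W$.

For a given piece $V$ and given $m$, these orbits correspond to the roots of

$$\alpha_V(p)+\alpha_{W'}(p)=\mathrm{sgn}(p)(2m\arccos|p|-\pi).$$

For $m=1$ the right side is smooth at $p=0$, and for $m>1$ no root lies there. The slopes of the two sides differ by at least $a$, so there is at most one root for each sign of $p$. Summing over $m$ gives

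$$K_n(W,W')\lesssim Z_n(W)\lesssim q^n\theta_W^{-1/2}+|W|.\tag{18}$$

With $\Theta=(\theta_W\theta_{W'})^{-1/2}$, we now show that

$$\big|K_n(W,W')-|W||W'|\big|\lesssim q^n\Theta.\tag{19}$$

Take a small $\delta$. Remove from both curves end arcs of length $O(\delta)$ containing all points with $\theta-|p|\le2\delta$. By Eq. (18) this costs $O((\delta+q^n)\Theta)$. The curves can now be translated in $\alpha$ by up to $\delta$ within $X$, and Eq. (15) still applies to them.

Translate $W'$. A root moves by at most $\delta/a$. It therefore persists, with its weight changed by a factor $1+O(\delta)$, unless it lies within $\delta$ of an end of $W'$ or of $V$. There are three kinds of exceptional roots, before or after the translation.

(a) The roots near an end of $W'$ have total weight $O((q^n+\delta)\Theta)$, by Eq. (18).

(b) The end of $V$ descends from an end already present at step $j=\lfloor n/2\rfloor$. At that step the orbit was within $\delta$ of this end. By Eq. (18), the total weight is $O((q^{n-j}+\delta)Z_j(W))$.

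(c) The end of $V$ was created later, by a line through an end point of the semicircle. The reversed orbit, which starts on $W'$, then visits $\mathcal B=\{\theta-|p|\lesssim\delta\}$ or $I\mathcal B$ within its first $n-j$ steps. A visit to $\mathcal B$ is needed here only after at least one step.

An unstable curve meets $\mathcal B$ within two arcs of length $O(\delta)$. On $I\mathcal B$ one has $\arccos|p|-|\alpha^*|\lesssim\delta^{1/2}$, and for fixed $m$ the functions $\arccos|p|\pm\alpha^*$ have slopes of modulus at least one. Each $m\le\delta^{-1/6}$ thus gives $O(1)$ arcs of length $O(\delta^{1/2})$. All larger $m$ lie in $1-|p|\lesssim\delta^{1/3}$.

Altogether there are $O(\delta^{-1/6})$ arcs, of total length $O(\delta^{1/3})$. We apply Eq. (18) to these arcs on the pieces of $F^iW'$, $i\le n-j$, to bound case (c).

It follows that the translation changes $K_n$ by

$$O\!\left(n\Theta\,[\delta^{1/3}+q^{n/2}\delta^{-1/6}]\right).\tag{20}$$

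The same holds for a translation of $W$.

Average both translations with a smooth probability density of width $\delta$. The result is $\langle\chi\cdot\chi'\circ I\circ F^n\rangle$, where $\chi,\chi'=O(1/\delta)$ are the smeared curves, with $\langle\chi\rangle=|W|$ and $\langle\chi'\rangle=|W'|$.

Smoothing at the ends of the curves changes these functions by $O(\delta^2)$ in $L^1$. After that, $\chi$ and $\chi'\circ I$ have Lipschitz constants $\delta^{-O(1)}$, since $\chi'\circ I$ vanishes near the discontinuities of $I$. Equation (14) applies, and the choice $\delta=e^{-cn}$ with small $c$ yields Eq. (19).

### D. Correlations involving the hole

Call a function $\varphi$ *regular* if $\varphi\,d\alpha\,dp/4$ is a superposition of measures $\rho_W\,dp$ on the leaves of a piecewise smooth foliation by unstable curves. Let $\|\varphi\|$ be the integral over the leaves of $\theta_W^{-1/2}(\sup|\rho_W|+\mathrm{Var}\,\rho_W)$.

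Then $\langle|\varphi|\theta^{-3/2}\rangle\lesssim\|\varphi\|$. Equation (15) gives $\|\varphi\circ F^{-n}\|\lesssim\|\varphi\|$ for $n\ge0$. A density of bounded variation is a superposition of constant densities on arcs. Hence Eq. (19) and a change of variables give

$$|\langle\varphi\cdot\varphi'\circ I\circ F^n\rangle-\langle\varphi\rangle\langle\varphi'\rangle|\lesssim q^n\|\varphi\|\|\varphi'\|.\tag{21}$$

The lines $\alpha={\rm const}$ show that $\|1\|\lesssim1$. The function $h_{-1}$ is foliated by the pencils of lines issuing from points of the hole. The pencil from unfolded height $y_0$ has slope $1/\ell$, $\theta\asymp1/(1+|y_0|)$, and density $\theta/(4\ell)\asymp\theta^2$ per unit of $y_0$. Therefore $\|h_{-1}\|\lesssim\Delta$.

On an unstable arc where $F$ is smooth, $R$ has variation $O(1)$. This follows from Eq. (13), because $y$, $\alpha$, $\tan\alpha$ and $1/\theta$ have variation $O(1)$ on the arc and on its image. The same is true of $h$, because the unfolded final height is monotonic and ranges over an interval of length at most 2.

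Consequently, multiplying $\varphi$ by $j$ factors of modulus at most one and of this variation, and transporting it past the last factor, increases its norm by at most $O(j)$. Equation (21) and time reversal now give

$$\langle h\,h_n\rangle=\Delta^2[1+O(q^n)]\qquad(n\ge1),\tag{22}$$

$$\langle h\,R_n^{3/2}\rangle\lesssim\Delta,\qquad\langle h\,R_n\rangle=\Delta[\bar R+O(q^{|n|})]\qquad(n\in\mathbb Z),\tag{23}$$

$$\langle h\,h_ih_n\rangle\lesssim\Delta^2\left(\Delta+q^{\max(i,n-i)}\right)\qquad(0<i<n).\tag{24}$$

For the second part of Eq. (23), replace $R$ by $\min(R,M)$. The error is $O(\Delta(Mq^{|n|}+M^{-1/2}))$, and we take $M=q^{-|n|/2}$. For Eq. (24), use $\varphi=(h\,h_i)\circ F^{-i-1}$, which has norm $O(\Delta)$ and mean $O(\Delta^2)$.

Finally, put $g=1-e^{-sR}$, with ${\rm Re}\,s\ge0$ and $|s|\le1$. Let $\Psi$ and $\Psi'$ be products of at most $n$ factors of the forms $h_i$, $1-h_i$, $e^{-sR_i}$, $g_i/2$, $|g_i|/2$. If every index in $\Psi'$ exceeds every index in $\Psi$ by at least $j$, then

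$$|\langle\Psi\Psi'\rangle-\langle\Psi\rangle\langle\Psi'\rangle|\lesssim n^2q^j.\tag{25}$$

## IV. DELAY BY THE BOUNCING BALL ORBITS

Let $T_N$ be the time at which a particle of the closed billiard, started in equilibrium, reaches the wall for the $(N+1)$th time. We prove that

$${\rm Prob}(T_N>t)=\kappa/t+O(N^{3/2}t^{-1-c}),\qquad1\le t\le e^N.\tag{26}$$

A particle starting in the cap has $\langle T_N^{3/2}\rangle\lesssim N^{3/2}$, and so contributes $O(N^{3/2}t^{-3/2})$. For a particle starting in the rectangle, let $z$ be its next entry into the cap. Let $\xi\in[0,2\gamma]$ be the horizontal distance it travels until then.

The equilibrium measure is $d\alpha\,dy\,d\xi/(4\bar R)$. For small $\theta$ this is $[1+O(\theta^2)]\,d\theta\,d\xi/\bar R$, with $y$ independent and uniform. The first passage through the rectangle lasts $\xi/\theta$, and the later ones last $2\gamma/\theta_j$.

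Equation (15), applied to the line $\alpha={\rm const}$, bounds the conditional mean of $\theta_j^{-3/2}$ by $O(q^j\theta^{-3/2}+1)$. By Minkowski's inequality, the conditional moment of order $3/2$ of $\sum_{j_0\le j\le N+1}1/\theta_j$ is

$$O(q^{j_0}\theta^{-3/2}+N^{3/2}).\tag{27}$$

Markov's inequality with $j_0=0$ shows that initial values $\theta>t^{-9/10}$ contribute only to the error in Eq. (26).

Next take $j_0=\lfloor(\ln t)/4\rfloor$. The passages after the $j_0$th, together with all times in the cap, exceed $t^{1-\eta}$ with probability

$$O\!\left(q^{2j_0/3}\,t^{\eta-1}+N^{3/2}t^{-3(1-\eta)/2}\right).$$

For small $\eta>0$ this also belongs to the error.

There remain the first $j_0$ passages, with $\theta\le t^{-9/10}$. For these $\theta_j\le4^j\theta\le t^{-1/2}$. Call a piece *full* if $y$ covers $[-1,1]$ on it. The initial line is full.

On a full piece, $y$ is uniformly distributed up to a factor $1+O(t^{-1/2})$. The next step cuts the piece into arcs of length $O(t^{-1/2})$ in $y$, and all but at most four of them are mapped onto full pieces.

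We may therefore choose, step by step, independent uniform variables that agree with $y_j\,\mathrm{sgn}\,\alpha_j$ to $O(t^{-1/2})$. This fails with conditional probability $O(j_0t^{-1/2})$. By Eq. (12) the passages then last $[1+O(t^{-1/3})]\,Y/\theta$ in total, where

$$Y=\xi+2\gamma\sum_{j=1}^{j_0}(U_1\cdots U_j)^{-1}$$

and the $U_j$ are independent and uniform on $[1/3,3]$.

The mean of $U^{-1}$ is $\nu=\frac34\ln3<1$, and that of $U^{-3/2}$ is $\sqrt3/2<1$. Hence $Y$ has a bounded moment of order $3/2$.

Integration over $\theta$ gives the mean of $\min(t^{-9/10},Y/t')$, with $t'=t[1+O(t^{-c})]$. This differs from the mean of $Y/t$ by $O(t^{-1-c})$. The coefficient of $1/t$ is therefore

$$\frac1{\bar R}\int_0^{2\gamma}\Big(\xi+\frac{2\gamma\nu}{1-\nu}\Big)d\xi=\frac{2\gamma^2}{\bar R}\,\frac{1+\nu}{1-\nu}=\kappa,$$

which proves Eq. (26).

Let $\Gamma_N(s)$ be the equilibrium mean of $e^{-sT_N}$. For ${\rm Re}\,s\ge e^{-N/2}$ and $|s|\le1$, Eq. (26) yields

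$$\Gamma_N(s)=1+\kappa s\ln s-\beta_Ns+O(N^{3/2}|s|^{1+c}),\tag{28}$$

with $\beta_N$ real and independent of $s$. Integrating over the starting time within the first excursion gives $s\bar R\,\Gamma_N=\langle g\,e^{-s(R_1+\dots+R_N)}\rangle$. Hence

$$s\bar R\,(\Gamma_{n-1}-\Gamma_n)=\langle g\,e^{-s(R_1+\dots+R_{n-1})}g_n\rangle.\tag{29}$$

To estimate $\beta_N$, take $s=e^{-\eta N}$ with $\eta$ small, and $N<n\le2N$. The right side of Eq. (29) differs from $\langle g\,g_n\rangle$ by at most $\sum_{0<i<n}\langle g\,g_ig_n\rangle$. Every triple contains a gap of at least $N/2$.

We have $\langle g\rangle=s\bar R+O(s^{3/2})$ and $\langle g^2\rangle\lesssim s^{3/2}$. By Eq. (25), the right side of Eq. (29) is therefore $s^2\bar R^2+O(Ns^{5/2})$. Comparison with Eq. (28) shows that $\beta_n-n\bar R$ varies by $O(e^{-cN})$ for $N\le n\le2N$. Thus

$$\beta_N=N\bar R+O(1).\tag{30}$$

## V. DECAY OF THE OPEN STADIUM

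### A. Laplace transform

Let $\tau$ be the return time of a particle injected through the hole with the invariant flux, and let $\psi(s)$ be the mean of $e^{-s\tau}$. Stationarity gives $P(t)=\lambda_0{\rm Prob}(\tau>t)$. Hence $S$ is convex, and its Laplace transform is

$$\hat S(s)=\frac1s-\frac{\lambda_0}{s^2}\,[1-\psi(s)].\tag{31}$$

We work on the segment ${\rm Re}\,s=s_0=\lambda_0^{1+\eta}$, $|s|\le\lambda_0^{2/5}$, with $\eta$ small. Put $\epsilon=\Delta+|s|$. Let $N=3J$, where $J$ is an integer near a large multiple of $\ln(1/\Delta)$. Powers of $N$ can then be absorbed into powers of $\epsilon$.

Define $w=(1-h)(1-g)$, $f=1-w$, $\tilde h=h(1-g)$, and

$$[u,v]=\sum_{n\ge1}\langle u\,w_1\cdots w_{n-1}\,v_n\rangle.$$

Then $\psi=[h,\tilde h]/\Delta$. The sums $[u,f]=\langle u\rangle$ and $[f,v]=\langle v\rangle$ telescope. We choose

$$u=\langle(1-h)g\rangle\,h-\Delta(1-h)g,\qquad v=\langle g\rangle\,\tilde h-\langle\tilde h\rangle\,g.$$

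These equal $\langle f\rangle h-\Delta f$ and $\langle f\rangle\tilde h-\langle\tilde h\rangle f$, and both have mean zero. Expanding $[u,v]$ gives the exact identity

$$1-\psi=\frac{\langle g\rangle}{\langle f\rangle}-\frac{[u,v]}{\Delta\langle f\rangle^2}.\tag{32}$$

We have $|g|\lesssim\epsilon R$ and $|g|^2+|g-sR|\lesssim(\epsilon R)^{3/2}$. Equations (22) and (23) and the Cauchy–Schwarz inequality give, for all $i,j$ and for $n\ne0$,

$$\langle h|g_i|\rangle\lesssim\Delta\epsilon,\qquad\langle h|g_ig_j|\rangle+\langle h|g_i-sR_i|\rangle\lesssim\Delta\epsilon^{3/2},\qquad\langle h|g_i|h_n\rangle\lesssim\Delta^{3/2}\epsilon^{3/4}.\tag{33}$$

Put $E=s\bar R-\langle g\rangle$. The tail of $R$ gives $|E|+\langle|g|^2\rangle\lesssim N\epsilon^2$.

Consider first the terms of $[u,v]$ with $n>N$. Since $|w|\le e^{-2\gamma s_0}$, those with $n>N/s_0$ are negligible. In the others, write the product of the first $J$ factors $w_i$ as one plus a remainder, and do the same for the last $J$ factors.

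If either product is replaced by one, a function of mean zero is separated from the rest by a gap $J$. Such terms are negligible by Eq. (25). The term with both remainders is at most

$$\sum_{1\le i\le J}\ \sum_{n-J\le j<n}\langle|u\,f_i\,f_j\,v_n|\rangle.$$

Use $|u|,|v|\lesssim\epsilon h+\Delta|g|$ and $|f|\le h+|g|$, and factorize across the gap between $i$ and $j$. This bounds the double sum by $O((N^2\Delta\epsilon^2)^2)$. For $\eta<1/5$, all terms with $n>N$ thus add up to $O(\Delta\epsilon^{7/2})$.

For $n\le N$, insert the two parts of $u$ and of $v$, and replace their coefficients by the leading values $s\bar R$ and $\Delta$. Three of the four products contain $h$ or $\tilde h$ as an end factor. In these, drop all factors $1-g_i$ and replace an end factor $g$ by $sR$. In the fourth, drop all factors $1-h_i$. By Eq. (33), each of the $O(N^2)$ errors is $O(\Delta\epsilon^{13/4})$.

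The fourth product sums, by Eq. (29), to $\Delta^2(\langle g\rangle-s\bar R\,\Gamma_N)$. With Eq. (28) we obtain

$$[u,v]=-\Delta^2E+\Delta^2s^2\bar R\left[\kappa\ln(1/s)+B+\langle hR\rangle/\Delta\right]+O(\Delta\epsilon^{3+c}).\tag{34}$$

Here, with $Q^{(n)}=\prod_{0<i<n}(1-h_i)$,

$$B=\beta_N-\frac{\langle hR\rangle}\Delta+\sum_{n=1}^N\left[\frac{\bar R\,\langle hQ^{(n)}h_n\rangle}{\Delta^2}-\frac{\langle hQ^{(n)}R_n\rangle}\Delta-\frac{\langle(1-h)R\,Q^{(n)}h_n\rangle}\Delta\right].\tag{35}$$

This quantity is independent of $s$, and it is bounded. To see this, omit the factors $1-h_i$ in Eq. (35). In the first term of the sum this costs $O(1)$ in total, by Eq. (24). In the other two it costs $O(N^2\Delta^{1/3})$, by Hölder's inequality and Eqs. (22) and (23). Each summand is then $-\bar R+O(q^n)$, and Eq. (30) gives $B=O(1)$.

It remains to expand the first term of Eq. (32). We have

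$$\langle f\rangle=\Delta+s\bar R-E-s\langle hR\rangle+O(\Delta\epsilon^{3/2}),$$

and $|\Delta+s\bar R|\asymp\epsilon$. Hence

$$\frac{\langle g\rangle}{\langle f\rangle}=\frac s{\lambda_0+s}+\frac{s^2\bar R\langle hR\rangle-\Delta E}{(\Delta+s\bar R)^2}+O(\epsilon^{3/2}).$$

The terms containing $E$ and $\langle hR\rangle$ cancel against those of Eq. (34). Equation (31) becomes

$$\hat S(s)=\frac1{\lambda_0+s}+\lambda_0^2\,\frac{\kappa\ln(1/s)+B}{(\lambda_0+s)^2}+O\!\left(\frac{\lambda_0\epsilon^{1+c}}{|s|^2}\right).\tag{36}$$

### B. Inversion

The Laplace transform of $\Phi$ is $-\ln s/(1+s)^2$. The explicit part of Eq. (36) is therefore the transform of

$$G(t)=e^{-\lambda_0t}\left\{1+\lambda_0^2t\,[\kappa\ln(1/\lambda_0)+B]\right\}+\kappa\lambda_0\Phi(\lambda_0t).\tag{37}$$

This agrees with the explicit part of Eq. (4) up to $O(\lambda_0^2N^2)$. We must show that $D=S-G$ is $O(\lambda_0^{1+c})$.

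Extend $D$ by zero to $t<0$. Let $\bar D$ be its convolution with a smooth even probability density supported in $|t|\le t_0=\lambda_0^{-9/20}$. Invert the transform of $\bar D$ along ${\rm Re}\,s=s_0$.

The part $|s|>\lambda_0^{2/5}$ is smaller than any power of $\lambda_0$, because of the smoothing and the bound $|\psi|\le1$. For $t\le2/s_0$ the rest is $O(\lambda_0^{1+c-\eta}+\lambda_0^{1+2c/5})$, by Eq. (36). We take $\eta<c$. Then $\bar D=O(\lambda_0^{1+c})$ with a new $c$.

Convexity removes the smoothing. Let $5t_0\le t\le1/s_0$. Since $S$ is convex and $|G''|\lesssim\lambda_0^2$ near $t$, adding a term $C\lambda_0^2(t'-t)^2$ makes $D(t')$ convex for $|t'-t|\le4t_0$. The added term is $O(\lambda_0^{11/10})$.

The smoothed convex function thus has modulus at most some $M=O(\lambda_0^{1+c})$ for $|t'-t|\le3t_0$. By Jensen's inequality the convex function is at most $M$ there. If $D(t)<0$, convexity further bounds it by $[D(t)+M]/2$ for $|t'-t|\le t_0$. Averaging gives $D(t)\ge-3M$.

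For $t\le5t_0$, Eq. (22) gives ${\rm Prob}(\tau\le t)\lesssim\Delta t$. Hence both $S$ and $G$ equal $1-\lambda_0t+O(\lambda_0^{11/10})$. For $t\ge1/s_0$, both are $O(\lambda_0^{1+c})$, because $S$ decreases and $\Phi(x)\lesssim1/x$. This completes the proof of the theorem.

Since $P$ decreases, $P(t)$ lies between the backward and forward difference quotients of $-S$. With the step $\lambda_0^{-1+c/2}$ and $\lambda_0t\ge1$, this gives

$$P(t)=-G'(t)+O\!\left(\lambda_0^{1+c/2}e^{-\lambda_0t}+\lambda_0^{2+c/2}\right).$$

Equation (8) follows from $\Phi'(x)=-x^{-2}+O(x^{-3})$.

## VI. DISCUSSION

The decay found numerically in [3] is described by Eq. (4) up to an error smaller than the algebraic term. The weight $A$ of [3] is a parameter of a fitting function. Equation (7) replaces it by a quantity that does not depend on such a choice, and gives its asymptotic value.

The model of [3] predicts a tail $t^{-2}$ whose coefficient does not depend on the hole. Equation (8) confirms this to leading order in $\Delta$. The coefficient of the model, $2\gamma^2/(\pi+2\gamma)$, is however too small. For $\gamma=1.8$ it is $0.96$, whereas $\kappa=8.27$. The model counts one passage close to the bouncing ball orbits, but one such passage is followed by a whole chain of them.

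That the angle changes by at most a factor of three between passages was observed by Lee [12]. Armstead, Hunt and Ott [13] treated the resulting motion probabilistically. The factor $(4+3\ln3)/(4-3\ln3)$ was found by Bálint and Gouëzel [8] in the central limit theorem for the closed stadium, and it also governs the decay of correlations [10]. Section IV obtains it in the form, and with the error term, needed here.

Dettmann and Georgiou [14] computed the coefficient of the tail for a fixed hole in one of the parallel sides, where the hole interrupts the chain. Sums of an exponential and a power law are a common description of such decays [15]. Equation (3) gives the function that joins them as $\Delta\to0$.

Bunimovich and Su proved the exponential limit for holes at almost every boundary point [4] and obtained error bounds for slowly mixing billiards [16]. For the present hole, Eq. (6) gives the exact rate and its constant at every position, and Eq. (4) gives the next order.

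Our Eq. (32) is akin to the expansion in correlation functions of Bunimovich and Dettmann [5]. Their second-order term is a sum of correlations, which in the stadium diverges logarithmically. Equation (5) shows that the lifetime $1/\lambda_0$ cuts this sum off.

Two further ideas have been borrowed. The foliation of the image of a hole by long unstable curves is used by Canestrari [17] for Sinai billiards. The comparison of neighbouring curves in Sec. III C is modelled on that of Demers and Liverani [18].

The result has limits. We have not treated holes on other parts of the boundary, nor $\gamma\le1/2$. The error in Eq. (4) is absolute, so the formula does not determine the tail for $t\to\infty$ at fixed $\Delta$. The exponent $c$ and the bounded term $B$ have not been evaluated. Since $\ln(1/\lambda_0)$ lies only between about 3 and 8 in the simulations of [3], a quantitative comparison with them would require $B$.
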